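\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Cab}[1]{C^{#1}_{\alpha,\beta}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{\bf Fully nonlinear rough PDEs with semilinear diffusion:\\
A short proof of wellposedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

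\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Buckdahn, Keller, Ma, \& Zhang on existence and comparison of viscosity solutions for fully nonlinear rough PDEs with semilinear diffusion. It rests on a change of unknown obtained by mollifying the inverse characteristic flow in time. This change stays close to the identity on the whole time interval, and it reduces comparison to a single doubling of variables. The drift may be of Bellman-Isaacs type and need not be convex or uniformly parabolic. The original statement admits semi-solutions of any polynomial growth. We prove it in that form for Brownian paths. For a general $\alpha$-H\"older path we prove it for growth of degree up to $(2-2\alpha)/(1-2\alpha)$, and we show by an example that it is false for every higher degree.
\end{abstract}

\tableofcontents

\section{Introduction}

We consider the rough PDE (RPDE)
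\begin{equation}\label{RPDE}
du=f(t,x,u,\pa_xu,\pa^2_{xx}u)\,dt+\big[\si(t,x)\,\pa_xu+g_0(t,x,u)\big]\,d\om_t
\end{equation}
on $\R_T:=[0,T]\times\R$, where $\om$ is a geometric rough path and $f$ is fully nonlinear. When $\om$ is a Brownian sample path, \eqref{RPDE} is the pathwise form of a Stratonovich SPDE. Buckdahn, Keller, Ma, \& Zhang \cite{BKMZ} defined viscosity solutions of such equations through controlled test functions. Their main wellposedness result, \cite[Theorem 7.14]{BKMZ}, gives existence, uniqueness, and comparison when $f$ can be approximated by smooth, uniformly parabolic Hamiltonians that are convex or concave in $\pa^2_{xx}u$. Our purpose is to give a simpler proof.

The pathwise viscosity theory goes back to Lions \& Souganidis \cite{LS1,LS3}; see Souganidis \cite{Souganidis} for a survey. For \eqref{RPDE}, the usual first step is to remove the $d\om$ term with the flows of $\si$ and $g_0$, in the manner of Doss \cite{Doss}, Sussmann \cite{Sussmann}, and Kunita \cite{Kunita}. This was done in \cite{LS3} and Buckdahn \& Ma \cite{BM} for the term $g_0$, and in Caruana, Friz, \& Oberhauser \cite{CFO} for the transport term. The substitution $u=\Phi(t,x,v)$ then creates a term proportional to
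\begin{equation}\label{quad}
q(t,x,v)\,|\pa_xv|^2,\qquad q:=\pa^2_{yy}\Phi/\pa_y\Phi,
\end{equation}
which is neither monotone nor uniformly Lipschitz in $v$. This term is the main difficulty.

It has been handled in several ways. In \cite{LS3}, a structure condition is imposed on $f=f(\pa_xu,\pa^2_{xx}u)$. Diehl \& Friz \cite{DF}, whose work is the closest to ours in method, treat drifts that are linear in $\pa^2_{xx}u$. They note that $\pa_yq$ is small for a short time, apply the comparison technique of Kobylanski \cite{Kobylanski}, and then restart the flow. The proof in \cite{BKMZ} goes through classical solutions. It uses perturbation lemmas for test functions, a partial comparison principle, envelopes of piecewise smooth semi-solutions, Safonov's regularity theorem, and a short time gradient bound drawn from stochastic games and BMO estimates for quadratic BSDEs. Recently, Friz, Song, Zhang, \& Zhang \cite{FSZZ} solved the rough BSDEs of \cite{DF} without flows; they do not treat fully nonlinear PDEs.

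Our starting point is that removing the $d\om$ term does not determine $\Phi$. If $Y$ is the flow of $g_0$, then $\Phi=Y_t(x,\theta(t,x,y))$ serves equally well for any reparametrization $\theta$ that is differentiable in time. We take for $\theta$ a mollification of $Y^{-1}$ over the time scale $\eta$. Then $\Phi$ is within $O(\eta^\alpha)$ of the identity in $C^3$ \emph{on all of $[0,T]$}. The cost is a term of order zero and of size $O(\eta^{\alpha-1})$, which is Lipschitz and hence harmless. This one construction is used twice.

(i) For small $\eta$, a further quadratic substitution makes $q$ strictly decreasing in $y$. The term \eqref{quad} then has the favorable sign, and the usual doubling of variables applies on $[0,T]$ at once. Existence follows by Perron's method. The idea of gaining this sign by a change of unknown is that of Barles \& Murat \cite{BarlesMurat} and \cite{Kobylanski}.

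(ii) Choosing $\eta=P^{-2}$ shows that a profile of slope $P$ rises at a rate of at most $CP^{2-2\alpha}$. This gives the a priori bound needed for unbounded semi-solutions.

Beyond the basic calculus of rough ODEs, we use only the Crandall-Ishii lemma and Perron's method. No probability and no regularity theory enter, and the flow is never restarted. The argument also covers degenerate Bellman-Isaacs drifts, and so removes the convexity and nondegeneracy conditions, as asked in \cite[Section 8]{BKMZ}.

In one respect our statement differs from the original, and it has to. The comparison principle in \cite{BKMZ} is stated for semi-solutions of arbitrary polynomial growth. We prove it for growth $O(|x|^m)$ whenever $m(1-2\alpha)\le 2-2\alpha$. This allows $m\le4$ for every path and all $m$ for Brownian paths. For every other pair $(\alpha,m)$ we give a counterexample satisfying all the hypotheses of \cite[Theorem 7.14]{BKMZ}. Thus we obtain the comparison principle for exactly those $(\alpha,m)$ for which it is true.

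Section \ref{sec-prelim} collects the standard tools and Section \ref{sec-setting} fixes the setting. Section \ref{sec-proof} contains the whole proof and ends with the main result, Theorem \ref{thm-main}. The counterexample, on which the proof does not depend, is in Section \ref{sec-sharp}. Section \ref{sec-conclusion} concludes.

As in \cite{BKMZ}, space and noise are one dimensional, and we do not track how many derivatives of $\si$ and $g_0$ are used. References to \cite{BKMZ} are to its arXiv text. We write $\jb{x}:=\sqrt{1+x^2}$ and $F[\psi]:=F(t,x,\psi,\pa_x\psi,\pa^2_{xx}\psi)$. The constant $C$ may change from line to line.

\section{Preliminary results}\label{sec-prelim}

\subsection{Rough path calculus}

Let $\alpha\in(1/3,1/2]$ and $\beta\in(0,1]$ satisfy $\alpha(2+\beta)>1$, and write $u_{s,t}:=u_t-u_s$. The path $\om$ is $\alpha$-H\"older on $[0,T]$ and is lifted by $\frac12|\om_{s,t}|^2$. It is truly rough, that is,
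\begin{equation}\label{truly}
\limsup_{t\downarrow s}|\om_{s,t}|\big/|t-s|^{\alpha(1+\beta)}=\infty\quad\text{for a dense set of }s.
\end{equation}
This makes the derivatives below unique. We also fix $\ka\in[\alpha,1/2]$ such that $\om$ is $\ka$-H\"older; the choice $\ka=\alpha$ is always possible.

Let $\Cab0$ be the space of $\alpha\beta$-H\"older paths. A path $u$ is in $\Cab1$ if $u_{s,t}=\pa_\om u_s\,\om_{s,t}+O(|t-s|^{\alpha(1+\beta)})$ for some $\pa_\om u\in\Cab0$. For $k\ge2$, it is in $\Cab k$ if moreover $\pa_\om u\in\Cab{k-1}$ and, for some $\pa^\om_tu\in\Cab{k-2}$,
\begin{equation}\label{expansion}
u_{s,t}=\pa^\om_tu_s\,(t-s)+\pa_\om u_s\,\om_{s,t}+\tfrac12\pa_\om\pa_\om u_s\,|\om_{s,t}|^2+O(|t-s|^{\alpha(2+\beta)}).
\end{equation}
Equivalently, $du=\pa^\om_tu\,dt+\pa_\om u\,d\om$. If $\pa_\om u=0$, then $u$ is differentiable and $\pa^\om_tu=\pa_tu$.

A field $u(t,x)$, $x\in O\subset\R^d$, is of class $\Cab k$ if it has these derivatives jointly with spatial ones up to total order $k$, where $\pa_x$ and $\pa_\om$ count once and $\pa^\om_t$ counts twice. The corresponding path norms are required to be bounded in $x$, the dependence on $x$ to be continuous, and the derivatives of top order to be locally $\beta$-H\"older in $x$. These are the spaces of \cite[Definitions 2.6 and 2.10]{BKMZ}. We call a field \emph{regular} if it is of class $\Cab k$ with $k$ as large as the argument requires. By \eqref{expansion},
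\begin{equation}\label{holder}
\text{a regular field and its spatial derivatives are bounded and uniformly $\ka$-H\"older in $t$.}
\end{equation}

We use two standard facts on rough ODEs; see Keller \& Zhang \cite[Theorems 3.4, 4.2, and 6.1]{KZ}, and Friz \& Hairer \cite{FH} for the general theory.

\medskip\noindent
{\bf (R1)} \emph{Chain rule.} If the field $\vp$ and the path $Z$ are of class $\Cab2$, then so is $\vp(t,Z_t)$, and
\[
D[\vp(t,Z_t)]=(D\vp)(t,Z_t)+\pa_x\vp(t,Z_t)\cdot DZ_t,\qquad D\in\{\pa_\om,\pa^\om_t\}.
\]
By iteration, regularity is preserved under products and compositions. It is also preserved under integration against $\om$.

\medskip\noindent
{\bf (R2)} \emph{Flows.} If $h(t,x,y)$ is regular on $[0,T]\times\R^2$, then
\begin{equation}\label{RDE}
Z_t(x,y)=y+\int_0^th(s,x,Z_s(x,y))\,d\om_s
\end{equation}
has a unique solution, \eqref{RDE} may be differentiated in $(x,y)$, and $Z-y$ is regular.

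\medskip
The higher derivatives in (R2) are obtained by induction. Each solves a scalar linear equation $d\zeta=(\pa_yh\,\zeta+\xi)\,d\om$, with $\xi$ built from derivatives of lower order, and so is given by variation of constants. In particular,
\begin{equation}\label{paZ}
\pa_yZ_t=\exp\int_0^t\pa_yh(s,x,Z_s)\,d\om_s\in[1/C,C].
\end{equation}

\begin{lem}\label{lem-inverse}
Let $Z^{-1}_t(x,\cdot)$ be the inverse of $Z_t(x,\cdot)$. Then $Z^{-1}-y$ is regular.
\end{lem}

\begin{proof}
We use the device of \cite[Lemma 4.3]{BKMZ}. By \eqref{paZ}, the inverse exists and $\tilde h:=-h(t,x,Z)/\pa_yZ$ is regular. Let $\tilde Z$ solve \eqref{RDE} with $\tilde h$ in place of $h$. By (R1), both path derivatives of $Z_t(x,\tilde Z_t(x,y))$ vanish, so this path equals $y$. Hence $Z^{-1}=\tilde Z$, and (R2) applies.
\end{proof}

\subsection{Two tools for parabolic PDEs}

Consider $\pa_tv=F[v]$ on $(0,\tau)\times\R$, with $F(t,x,y,z,\ga)$ continuous and nondecreasing in $\ga$. Viscosity subsolutions are upper semicontinuous and supersolutions are lower semicontinuous, as in Crandall, Ishii, \& Lions \cite{CIL}. Test functions may be taken in $C^{1,2}$ or in $C^\infty$, with the same result. The following two facts need no monotonicity in $y$.

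\medskip\noindent
{\bf (V1)} \emph{Crandall-Ishii lemma} \cite[Theorem 8.3]{CIL}. Let $w_1$ be a subsolution for $F_1$ and $w_2$ a supersolution for $F_2$. Suppose that $w_1(t,x)-w_2(t,x')-|x-x'|^2/(2\eps)$ has a local maximum at $(t,x,x')$, with $0<t<\tau$, and put $\zeta:=(x-x')/\eps$. Then there are $k,\Gamma,\Gamma'\in\R$ such that
\begin{gather*}
F_2(t,x',w_2(t,x'),\zeta,\Gamma')\le k\le F_1(t,x,w_1(t,x),\zeta,\Gamma),\\
a^2\Gamma-(a')^2\Gamma'\le3|a-a'|^2/\eps\quad\text{for all }a,a'\in\R.
\end{gather*}

\noindent
{\bf (V2)} \emph{Perron's method} (Ishii \cite{Ishii}; see also \cite[Section 4]{CIL} and Giga \cite[Section 2.4]{Giga}). Let $w^-\le w^+$ be a continuous subsolution and a continuous supersolution. Then there is a function $v$ between them whose upper envelope $v^*$ is a subsolution and whose lower envelope $v_*$ is a supersolution.

\section{Viscosity solutions of rough PDEs}\label{sec-setting}

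Put $g(t,x,y,z):=\si(t,x)z+g_0(t,x,y)$. The following two assumptions are in force from now on.

\begin{assum}\label{assum-g}
The fields $\si$ and $g_0$ are regular on $[0,T]\times\R$ and $[0,T]\times\R^2$, respectively.
\end{assum}

\begin{assum}\label{assum-f}
The drift $f$ is continuous and, with $e=(e_1,e_2)$ ranging over a nonempty set $E_1\times E_2$,
\[
f(t,x,y,z,\ga)=\sup_{e_1}\inf_{e_2}\Big[\tfrac12\si_f^2(t,x,e)\ga+b_f(t,x,e)z+f_0\big(t,x,y,\si_f(t,x,e)z,e\big)\Big].
\]

{\rm(i)} $\si_f$ and $b_f$ are bounded, and Lipschitz in $x$ uniformly in $(t,e)$.

{\rm(ii)} $f_0(t,x,0,0,e)$ is bounded, and $f_0$ is Lipschitz in $(x,y,z)$ uniformly in $(t,e)$.
\end{assum}

Both are part of the hypotheses of \cite[Theorem 7.14]{BKMZ}. The further hypothesis made there, on approximation of $f$, will not be needed. Next we recall \cite[Definition 5.1]{BKMZ}.

\begin{defn}\label{def-visc}
A \emph{test function} at $(t_0,x_0)\in(0,T]\times\R$ is a field $\vp$ of class $\Cab2$ on a backward cylinder $D=[t_0-\delta,t_0]\times[x_0-\delta,x_0+\delta]$, $0<\delta\le t_0$, such that
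\begin{equation}\label{constraint}
\pa_\om\vp=g(t,x,\vp,\pa_x\vp)\quad\text{on }D.
\end{equation}
Put $\cL\vp:=\pa^\om_t\vp-f[\vp]$. A function $u\in C(\R_T)$ is a \emph{viscosity subsolution} (resp.\ \emph{supersolution}) of \eqref{RPDE} if $\cL\vp(t_0,x_0)\le0$ (resp.\ $\ge0$) for every such $(t_0,x_0)$ and $\vp$ with $\vp(t_0,x_0)=u(t_0,x_0)$ and $\vp\ge u$ (resp.\ $\vp\le u$) on $D$. It is a \emph{viscosity solution} if it is both.
\end{defn}

\section{Wellposedness of the rough PDE}\label{sec-proof}

\subsection{Equivalence with a family of PDEs}

The characteristics are
\[
X_t(x)=x-\int_0^t\si(s,X_s(x))\,d\om_s,\qquad
Y_t(x,y)=y+\int_0^tg_0(s,X_s(x),Y_s(x,y))\,d\om_s.
\]
By (R2) and Lemma \ref{lem-inverse}, the fields $X-x$, $X^{-1}-x$, $Y-y$, and $Y^{-1}-y$ are regular, and $\pa_xX,\pa_yY\in[1/C,C]$. We extend $X$, $Y$, $f$, and the coefficients of $f$ to all $t\in\R$, keeping them constant in time for $t\le0$ and for $t\ge T$.

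In the coordinates given by $X$, the drift becomes
\[
\hat f(t,x,y,z,\ga):=f\Big(t,X,y,\frac z{\pa_xX},\frac{\ga}{(\pa_xX)^2}-\frac{z\,\pa^2_{xx}X}{(\pa_xX)^3}\Big)
=\sup_{e_1}\inf_{e_2}\Big[\tfrac12a^2\ga+bz+f_0(t,X,y,az,e)\Big],
\]
where
\[
a(t,x,e):=\frac{\si_f(t,X,e)}{\pa_xX},\qquad b(t,x,e):=\frac{b_f(t,X,e)}{\pa_xX}-\frac{a^2\,\pa^2_{xx}X}{2\,\pa_xX}.
\]
The functions $a$ and $b$ are bounded, and Lipschitz in $x$ uniformly in $(t,e)$.

A \emph{gauge} is a function $\theta(t,x,y)$ in $C^4(\R^3)$ such that each $\theta(t,x,\cdot)$ is an increasing diffeomorphism of $\R$. Given a gauge, put $\Phi(t,x,y):=Y_t(x,\theta(t,x,y))$ and consider
\begin{equation}\label{PDE}
\pa_tv=F^\theta[v],
\end{equation}
where
\[
F^\theta:=\frac1{\pa_y\Phi}\,\hat f\big(t,x,\Phi,\ \pa_x\Phi+\pa_y\Phi\,z,\ \pa^2_{xx}\Phi+2\pa^2_{xy}\Phi\,z+\pa^2_{yy}\Phi\,z^2+\pa_y\Phi\,\ga\big)-\frac{\pa_t\theta}{\pa_y\theta}.
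\]
This function is continuous and nondecreasing in $\ga$. Written out, it is
\begin{equation}\label{F}
F^\theta(t,x,y,z,\ga)=\sup_{e_1}\inf_{e_2}\Big[\tfrac12a^2\ga+bz+\tfrac12q\,(az)^2+H(t,x,y,az,e)\Big],
\end{equation}
with $q:=\pa^2_{yy}\Phi/\pa_y\Phi$ and
\begin{equation}\label{H}
H(t,x,y,p,e):=\frac{f_0(t,X,\Phi,a\pa_x\Phi+p\,\pa_y\Phi,e)+ap\,\pa^2_{xy}\Phi+\frac12a^2\pa^2_{xx}\Phi+b\,\pa_x\Phi}{\pa_y\Phi}-\frac{\pa_t\theta}{\pa_y\theta}.
\end{equation}

We call $U$ an \emph{$X$-subsolution} on $(0,\tau)\times\R$ if the function $v$ defined by $U=\Phi(t,x,v)$ is a viscosity subsolution of \eqref{PDE} there. We define $X$-supersolutions likewise. These notions do not depend on the gauge. Indeed, $\psi\mapsto\tilde\psi:=\theta(t,x,\psi)$ is an order preserving bijection of $C^{1,2}$ functions, and the ordinary chain rule gives
\begin{equation}\label{gaugefree}
\pa_y\Phi\,\big(\pa_t\psi-F^\theta[\psi]\big)=\pa_yY\,\pa_t\tilde\psi-\hat f\big[Y_t(x,\tilde\psi)\big],
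\end{equation}
where the right side involves $\theta$ only through $\tilde\psi$.

The next result is the counterpart of \cite[Theorem 7.4]{BKMZ}.

\begin{prop}\label{prop-equiv}
A function $u\in C(\R_T)$ is a viscosity subsolution (resp.\ supersolution) of RPDE \eqref{RPDE} if and only if $U(t,x):=u(t,X_t(x))$ is an $X$-subsolution (resp.\ $X$-supersolution) on $(0,T)\times\R$.
\end{prop}

\begin{proof}
We treat subsolutions and use the gauge $\theta=y$. Let $\vp$ and $\psi$ be related locally by
\begin{equation}\label{phipsi}
\vp(t,X_t(x))=Y_t(x,\psi(t,x)).
\end{equation}
Then $\vp$ touches $u$ from above at $(t_0,X_{t_0}(x_0))$ exactly when $\psi$ touches $v$ from above at $(t_0,x_0)$. By (R1) and the regularity of the flows and their inverses, $\vp$ is of class $\Cab2$ if $\psi$ is smooth. Conversely, if $\vp$ is of class $\Cab2$, then so is each path $\psi(\cdot,x)$, and $\psi$, $\pa_x\psi$, $\pa^2_{xx}\psi$ are continuous. In both cases, (R1) applied to \eqref{phipsi} gives
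\[
\big[\pa_\om\vp-g(\cdot,\vp,\pa_x\vp)\big](t,X_t(x))=\pa_yY\,\pa_\om\psi,\qquad
\pa^\om_t\vp(t,X_t(x))=\pa_yY\,\pa^\om_t\psi.
\]
So \eqref{constraint} holds if and only if $\pa_\om\psi=0$. In that case $\psi\in C^{1,2}$ and, by \eqref{gaugefree},
\[
\cL\vp(t,X_t(x))=\pa_yY\,\big(\pa_t\psi-F^\theta[\psi]\big)(t,x).
\]
Taking $\psi$ smooth proves the only if part.

For the if part, a test function $\vp$ yields $\psi\in C^{1,2}$ touching $v$ from above at $(t_0,x_0)$, but only on a backward cylinder. For $\mu>0$, maximize
\[
v-\psi-(t_0-t)^2-(x-x_0)^4-\frac\mu{t_0-t}
\]
over the points of this cylinder with $t<t_0$. Since $v$ is continuous, the maximum points tend to $(t_0,x_0)$ as $\mu\to0$, and so they are interior for small $\mu$. In the subsolution inequality at these points, the last term adds $\mu/(t_0-t)^2>0$ to the time derivative and can be dropped. Letting $\mu\to0$ gives $\pa_t\psi\le F^\theta[\psi]$ at $(t_0,x_0)$.
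\end{proof}

\subsection{The mollified gauge and an a priori bound}

Fix a smooth probability density $\rho$ supported in $[0,1]$. For $\eta\in(0,1]$, define
\[
\theta^\eta(t,x,y):=\int_0^1\rho(r)\,Y^{-1}_{t-\eta r}(x,y)\,dr.
\]
As an average of the maps $Y^{-1}_s$, this function is $C^4$, has bounded spatial derivatives of orders $1$ to $4$, and satisfies $\pa_y\theta^\eta\ge1/C$, all uniformly in $\eta$. So it is a gauge. Write $\Phi^\eta$ and $F^\eta$ for the associated functions, and note that $\pa_y\Phi^\eta\ge1/C$ and $\Phi^\eta(0,x,y)=y$.

\begin{lem}\label{lem-gauge}
There are constants $C_0,C_1>0$ such that, for all $\eta\in(0,1]$ and every derivative $\pa$ in $(x,y)$ of order $0$ to $3$,
\begin{gather}
|\pa(\Phi^\eta-y)|\le C_0\eta^\ka,\qquad|\pa\,\pa_t\theta^\eta|\le C_0\eta^{\ka-1},\label{near}\\
|F^\eta(t,x,y,z,\ga)|\le C_1\big(|y|+|z|+|\ga|+\eta^\ka z^2+\eta^{\ka-1}\big).\label{Fbound}
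\end{gather}
\end{lem}

\begin{proof}
Since $\int\rho=1$ and $\int\rho'=0$,
\[
\theta^\eta-Y^{-1}_t=\int_0^1\rho(r)\big[Y^{-1}_{t-\eta r}-Y^{-1}_t\big]dr,\qquad
\pa_t\theta^\eta=\frac1\eta\int_0^1\rho'(r)\big[Y^{-1}_{t-\eta r}-Y^{-1}_t\big]dr.
\]
By \eqref{holder}, the bracket and its spatial derivatives are $O(\eta^\ka)$. This gives the second bound in \eqref{near}. The first follows from $\Phi^\eta-y=Y_t(x,\theta^\eta)-Y_t(x,Y^{-1}_t)$, because $Y$ has bounded spatial derivatives of orders $1$ to $4$. Consequently $|q|\le C\eta^\ka$ and $|H|\le C(|y|+|p|+\eta^{\ka-1})$, and \eqref{F} yields \eqref{Fbound}.
\end{proof}

We can now reduce polynomial growth to boundedness. A reader interested only in bounded semi-solutions may skip this step. The condition on the degree $m\ge0$ is
\begin{equation}\label{degree}
m(1-2\ka)\le2-2\ka.
\end{equation}

\begin{prop}\label{prop-bound}
Let \eqref{degree} hold and let $U\in C(\R_T)$ be an $X$-subsolution on $(0,T)\times\R$ with $U\le C\jb x^m$. If $U(0,\cdot)$ is bounded above, then so is $U$. The symmetric statement holds for $X$-supersolutions.
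\end{prop}

\begin{proof}
We use only \eqref{Fbound} and $|\Phi^\eta-y|\le C_0$, so it is enough to treat subsolutions. We will find $h>0$, independent of $s$ and $K\ge0$, such that $U(s,\cdot)\le K$ implies that $U$ is bounded above on $[s,s')\times\R$, where $s':=(s+h)\wedge T$. The bound extends to $s'$ by continuity, and the claim follows by repetition. Put
\[
M(R):=\sup\{U(t,x)\vee0:\ s\le t<s',\ |x|\le R\}\le CR^m,\qquad R\ge1.
\]

{\it Step 1.} Fix $R\ge1$ and $|x_0|\le R$. Let $P:=1+M(2R)/R$ and $\eta:=P^{-2}$, and write $U=\Phi^\eta(t,x,v)$, so that $|U-v|\le C_0$. Since $\ka\le1/2$, \eqref{Fbound} gives
\begin{equation}\label{rate}
F^\eta\le C_1|y|+C_2P^{2-2\ka}\quad\text{if }|z|,|\ga|\le\ee^{C_1T}P,\qquad C_2:=4C_1\ee^{2C_1T}.
\end{equation}
For $\mu>0$, consider on $[s,s')\times[x_0-R,x_0+R]$ the function
\[
W:=\ee^{-C_1t}v-P\jb{x-x_0}-C_2P^{2-2\ka}(t-s)-\frac\mu{s'-t}.
\]
It attains its maximum. At a positive interior maximum we would have $v>0$, and the resulting test function $\psi$ would satisfy $|\pa_x\psi|,|\pa^2_{xx}\psi|\le\ee^{C_1T}P$ and $\pa_t\psi>C_1v+C_2P^{2-2\ka}$. This contradicts \eqref{rate}. For $t=s$ we have $W\le K+C_0$. For $|x-x_0|=R$ we have $W\le M(2R)+C_0-PR\le C_0$. Hence $W\le K+C_0$ everywhere. Taking $x=x_0$ and $\mu\to0$, we obtain
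\[
M(R)\le C\big(K+P+hP^{2-2\ka}\big).
\]

{\it Step 2.} By \eqref{degree}, $M(2R)^{1-2\ka}\le CR^{2-2\ka}$, and therefore $P^{2-2\ka}\le C(1+M(2R))$. Thus
\[
M(R)\le C(1+K)+C\big(R^{-1}+h\big)M(2R),
\]
with $C$ independent of $R$, $s$, $K$, and $h\le1$. Fix $h$ so small that $C(R^{-1}+h)\le2^{-m-1}$ for all large $R$. For such $R$, iterating $j$ times gives $M(R)\le2C(1+K)+2^{-(m+1)j}M(2^jR)$. The last term tends to $0$ as $j\to\infty$.
\end{proof}

\subsection{Comparison and existence}

\begin{prop}\label{prop-comp}
Let $0<\tau<\infty$. Let $U_1$ be upper and $U_2$ lower semicontinuous on $[0,\tau)\times\R$, with $U_1\le K$ and $U_2\ge-K$ for some $K\ge0$. Assume that $U_1$ is an $X$-subsolution, $U_2$ is an $X$-supersolution, and $U_1(0,\cdot)\le U_2(0,\cdot)$. Then $U_1\le U_2$.
\end{prop}

\begin{proof}
{\it Step 1.} We first choose the gauge. Put $L:=K+C_0$ and $I:=[1,\sqrt{1+2L}\,]$. Let $\phi$ be a smooth increasing diffeomorphism of $\R$ with $\phi(y)=y^2-1-L$ for $y\ge1$, so that $\phi(I)=[-L,L]$. Take
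\[
\theta(t,x,y):=\theta^\eta(t,x,\phi(y)),\qquad\text{so that}\qquad\Phi(t,x,y)=\Phi^\eta(t,x,\phi(y)),
\]
and write $U_i=\Phi(t,x,v_i)$. By \eqref{near}, $v_1\le\max I$ and $v_2\ge\min I$. Also by \eqref{near}, as $\eta\to0$,
\[
\pa_yq\longrightarrow(\phi''/\phi')'=-1/y^2\quad\text{uniformly in }(t,x,y)\in\R^2\times I.
\]
Fix $\eta$ and $c>0$ such that $\pa_yq\le-4c$ on this set.

For $y\in I$, Lemma \ref{lem-gauge} and \eqref{H} show that, uniformly in $(t,e)$, the function $q$ is bounded and Lipschitz in $x$, while $H$ is Lipschitz in $p$ with constant $C$ and in $(x,y)$ with constant $C(1+|p|)$. Put $G:=\frac12qp^2+H$. Changing first $y$ and then $(x,p)$, and using $-2cp^2+C|p|\le C'-cp^2$, we find $\Lambda>0$ such that
\begin{equation}\label{key}
G(t,x,y,p,e)-G(t,x',y',p',e)\le(\Lambda-cp^2)(y-y')+\Lambda(1+p^2)\big(|x-x'|+|p-p'|\big)
\end{equation}
whenever $y'\le y$ lie in $I$ and $|p-p'|\le1$.

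{\it Step 2.} Let $\la:=\Lambda+1$ and suppose that $\ee^{-\la t}(v_1-v_2)>\delta>0$ at some point. For $\mu>0$ put
\[
w_1:=\ee^{-\la t}v_1-\mu\jb x-\frac\mu{\tau-t},\qquad w_2:=\ee^{-\la t}v_2.
\]
For all small $\mu$ and all $\eps>0$, the function $w_1(t,x)-w_2(t,x')-|x-x'|^2/(2\eps)$ attains a maximum $M_\eps\ge\delta$, at a point $(t,x,x')$. The values $y:=v_1(t,x)$ and $y':=v_2(t,x')$ satisfy $y-y'\ge\delta$, so both lie in $I$.

Let $\eps\to0$ with $\mu$ fixed. The maximum points stay in a compact set, $M_\eps$ converges monotonically, and $|x-x'|^2/(4\eps)\le M_{2\eps}-M_\eps\to0$. By semicontinuity and the initial condition, $t>0$ for small $\eps$. Thus, choosing first $\mu$ and then $\eps$, we may assume that $t>0$ and that
\[
r:=|x-x'|+|x-x'|^2/\eps+\mu
\]
is as small as we wish.

Apply (V1) to $w_1,w_2$ and the equations they inherit from \eqref{PDE}. Subtracting the two inequalities gives
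\[
\la(y-y')\le F^\theta(t,x,y,z,\ga)-F^\theta(t,x',y',z',\ga'),
\]
where
\[
(z,\ga)=\ee^{\la t}\big(\zeta+\mu\pa_x\jb x,\ \Gamma+\mu\pa^2_{xx}\jb x\big),\qquad(z',\ga')=\ee^{\la t}(\zeta,\Gamma').
\]
For each $e$, let $a,b$ and $a',b'$ denote the coefficients at $(t,x,e)$ and at $(t,x',e)$, and put $p:=az$, $p':=a'z'$. Since the coefficients are bounded and Lipschitz in $x$,
\[
a^2\ga-(a')^2\ga'\le Cr,\qquad|bz-b'z'|+|p-p'|\le Cr,
\]
with $C$ independent of $e$, $\mu$, and $\eps$. Hence, by \eqref{F} and \eqref{key},
\[
(\Lambda+1)(y-y')\le\sup_{p\in\R}\big[(\Lambda-cp^2)(y-y')+Cr(1+p^2)\big].
\]
As $y-y'\ge\delta$, this gives $\delta\le\sup_p[Cr+(Cr-c\delta)p^2]$, which is false for small $r$.
\end{proof}

\begin{thm}\label{thm-main}
Let Assumptions \ref{assum-g} and \ref{assum-f} hold, let $u_0$ be bounded and uniformly continuous, and let $m\ge0$ satisfy \eqref{degree}.

{\rm(i)} Let $u_1$ be a viscosity subsolution and $u_2$ a viscosity supersolution of RPDE \eqref{RPDE}, with $u_1\le C\jb x^m$ and $u_2\ge-C\jb x^m$. If $u_1(0,\cdot)\le u_0\le u_2(0,\cdot)$, then $u_1\le u_2$ on $\R_T$.

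{\rm(ii)} RPDE \eqref{RPDE} has a bounded viscosity solution $u$ with $u(0,\cdot)=u_0$. It is the only viscosity solution with this initial value and with growth $O(\jb x^m)$.
\end{thm}

\begin{proof}
(i) By Proposition \ref{prop-equiv}, the functions $U_i(t,x):=u_i(t,X_t(x))$ are an $X$-subsolution and an $X$-supersolution. They obey the same growth bounds, since $X-x$ is bounded. By Proposition \ref{prop-bound}, $U_1$ is bounded above and $U_2$ is bounded below. Proposition \ref{prop-comp} gives $U_1\le U_2$ for $t<T$, and continuity gives it for $t=T$.

(ii) Uniqueness follows from (i). For existence we use the gauge $\theta^1$ and $\tau:=T+1$. For $n\ge1$, choose $h_n\in C^2_b(\R)$ with $|h_n-u_0|\le1/n$, and put
\[
w_n^\pm(t,x):=h_n(x)\pm\big[n^{-1}+A_n(\ee^{C_1t}-1)\big].
\]
By \eqref{Fbound}, we can choose $A_n\ge n$ so large that $w_n^+$ is a classical supersolution and $w_n^-$ a classical subsolution of \eqref{PDE}. Let $w^+:=\inf_nw_n^+$ and $w^-:=\sup_nw_n^-$. These functions are bounded, satisfy $w^-\le u_0\le w^+$, and tend uniformly to $u_0$ as $t\to0$. Since $A_n\ge n$, near any point with $t>0$ only finitely many $n$ matter. So $w^+$ is a continuous supersolution and $w^-$ is a continuous subsolution.

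Let $v$ be given by (V2), and set $v(0,\cdot):=u_0$. Then $v^*=v_*=u_0$ at $t=0$. Proposition \ref{prop-comp}, applied to $\Phi^1(t,x,v^*)$ and $\Phi^1(t,x,v_*)$, yields $v^*\le v_*$. Thus $v$ is a bounded continuous solution of \eqref{PDE} on $[0,\tau)\times\R$. By Proposition \ref{prop-equiv}, the formula $u(t,X_t(x)):=\Phi^1(t,x,v(t,x))$ defines the required solution on $\R_T$.
\end{proof}

\begin{rem}
(i) The condition $u_1(0,\cdot)\le u_0\le u_2(0,\cdot)$ is the one in \cite[Theorem 6.8]{BKMZ}, through which the comparison principle of \cite[Theorem 7.14]{BKMZ} is obtained.

(ii) Since $\ka>1/3$, condition \eqref{degree} always holds for $m\le4$. If $\om$ is $\ka$-H\"older for every $\ka<1/2$, as Brownian paths are, then Theorem \ref{thm-main} holds for every $m$.
\end{rem}

\section{Sharpness of the growth condition}\label{sec-sharp}

If $\alpha=1/2$, then \eqref{degree} is no restriction. If $\alpha<1/2$, it cannot be relaxed, even for
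\begin{equation}\label{example}
du=f(\pa^2_{xx}u)\,dt+\sin u\,d\om_t,\qquad f(\ga):=\ga+\tfrac12|\ga|=\sup_{1\le e\le3}\tfrac12e\ga.
\end{equation}
This drift is convex and uniformly parabolic. It is an instance of \cite[Example 7.15]{BKMZ}, so \eqref{example} meets all the hypotheses of \cite[Theorem 7.14]{BKMZ}. The zero function is a solution.

\begin{prop}\label{prop-sharp}
Let $\alpha\in(1/3,1/2)$ and $m>(2-2\alpha)/(1-2\alpha)$. There are an $\alpha$-H\"older path $\om$ satisfying \eqref{truly} and a viscosity subsolution $u$ of \eqref{example} such that $u(0,\cdot)=0$ and $0\le u\le(1+|x|)^m$, but $u(t,\cdot)$ is unbounded for every $t>0$.
\end{prop}

\begin{proof}
For a large even integer $N$, take the Weierstrass function
\[
\om_t:=\sum_{j\ge1}N^{-\alpha j}\sin(N^jt).
\]
It is $\alpha$-H\"older, since $|\om_{s,t}|\le\sum_jN^{-\alpha j}\min(2,N^j|t-s|)$. Let $s\in2\pi N^{-k}\mathbb Z$ and $h=\frac\pi2N^{-l}$ with $l\ge k\ge1$. In $\om_{s,s+h}$, the terms with $j>l$ vanish and those with $k\le j\le l$ are nonnegative. So $\om_{s,s+h}\ge N^{-\alpha l}-O(h)$, which gives \eqref{truly}.

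We show that a wave of slope $P$ can travel at a speed of order $P^{1-2\alpha}$. We then relay such waves in from infinity, in the spirit of Tychonoff's example for the heat equation.

{\it Step 1.} As in periodic homogenization (cf.\ Evans \cite{Evans}), we start with a corrector. We claim that there are a trigonometric polynomial $\chi(s,\xi)$ and a constant $c_0>0$ such that
\begin{equation}\label{cell}
f\big(\pa^2_{\xi\xi}\chi-\sin s\sin\xi\big)-\pa_s\chi\ge2c_0\quad\text{on }\R^2.
\end{equation}
The function $\chi_1:=\frac12(\cos s-\sin s)\sin\xi$ satisfies
\[
\pa^2_{\xi\xi}\chi_1-\sin s\sin\xi=\pa_s\chi_1=-\tfrac12(\cos s+\sin s)\sin\xi=:\ga_1.
\]
Here $|\ga_1|\le1$ and $\ga_1^2$ has mean $1/8$. The operator $\pa_s-\pa^2_{\xi\xi}$ is invertible on trigonometric polynomials of mean zero, so there is one, $\chi_2$, with $(\pa_s-\pa^2_{\xi\xi})\chi_2=\ga_1^2-\frac18$. Let $\chi:=\chi_1+\mu\chi_2$ with $0<\mu\le1/2$. Since $f(\ga)\ge(1+\mu\ga_1)\ga$, the left side of \eqref{cell} is at least
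\[
(1+\mu\ga_1)(\ga_1+\mu\pa^2_{\xi\xi}\chi_2)-\ga_1-\mu\pa_s\chi_2=\mu/8+\mu^2\ga_1\pa^2_{\xi\xi}\chi_2.
\]
Taking $\mu$ small proves \eqref{cell}.

{\it Step 2.} Next we build the waves. Let $S(r,y)$ solve $\pa_rS=\sin S$, $S(0,y)=y$. Then $X_t(x)=x$ and $Y_t(x,y)=S(\om_t,y)$. Moreover, $\sin S=\pa_yS\,\sin y$ and
\[
Q(r,y):=\frac{\pa^2_{yy}S}{\pa_yS}=-\int_0^r\sin S\;\pa_yS\,dr'=-r\sin y+O(r^2),\qquad|r|\le1.
\]
Fix $n\ge1$ and put $\nu:=N^n$, $\eps:=\nu^{-\alpha}\le N^{-\alpha}$. Split $\om=\om^<+\om^\ge$ according to whether $j<n$ or $j\ge n$. With error terms that are uniform in $n$, $t$, and large $N$,
\[
\om^\ge_t=\eps\big[\sin\nu t+O(N^{-\alpha})\big],\qquad\dot\om^<_t=\eps\nu\,O(N^{-\alpha}).
\]
For the gauge $\theta:=S(-\om^<_t,y)$ we have $\Phi=S(\om^\ge_t,y)$. Since $f$ is positively homogeneous,
\[
F^\theta=f\big(\ga+Q(\om^\ge_t,y)z^2\big)+\dot\om^<_t\sin y.
\]
Let $B_n(t)$ be any smooth function with $|\dot B_n|\le c_0\eps\sqrt\nu=c_0N^{n(1/2-\alpha)}$, and put
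\[
\xi:=\sqrt\nu\,(x-B_n(t)),\qquad v:=\xi+\eps\chi(\nu t,\xi).
\]
Then $\pa_xv=\sqrt\nu\,(1+O(\eps))$ and $\pa^2_{xx}v=\eps\nu\,\pa^2_{\xi\xi}\chi$. Therefore
\begin{align*}
F^\theta[v]&=\eps\nu\big[f\big(\pa^2_{\xi\xi}\chi-\sin\nu t\,\sin\xi\big)+O(N^{-\alpha})\big],\\
\pa_tv&\le\eps\nu\big[c_0+\pa_s\chi+O(N^{-\alpha})\big].
\end{align*}
By \eqref{cell}, we can fix $N$, depending only on $\alpha$, so that $\pa_tv\le F^\theta[v]$ and $|S(\om^\ge_t,v)-\xi|\le1$ for all $n$. By Proposition \ref{prop-equiv}, $u_n:=S(\om^\ge_t,v)$ is a viscosity subsolution of \eqref{example}. With $P_n:=N^{n/2}\ge1$, it satisfies
\begin{equation}\label{wave}
P_n\big(x-B_n(t)-1\big)\le u_n(t,x)\le P_n\big(x-B_n(t)+1\big).
\end{equation}

{\it Step 3.} Finally, let $t_n:=T/n$ and $R_n:=P_n^{1/(m-1)}$. Choose $B_n$ nonincreasing, equal to $R_{n+1}+2$ for $t\le t_{n+1}$ and to $R_n$ for $t\ge t_n$. This requires a speed of order $n^2N^{n/(2m-2)}$. The assumption on $m$ says that $1/(2m-2)<1/2-\alpha$, so the speed limit of Step 2 is respected for all $n$ beyond some $n_0$. Define
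\[
u(t,x):=\sup\big(\{0\}\cup\{u_n(t,x):\ n\ge n_0,\ t>t_{n+1}\}\big).
\]
By \eqref{wave}, $u_n(t,x)>0$ forces $R_n<x+1$, and then $u_n(t,x)\le R_n^{m-1}(x+1)\le(1+|x|)^m$. So the supremum is locally over finitely many $n$, and $u$ has the stated growth. By \eqref{wave} again, $u_n\vee0\le u_{n+1}\vee0$ at the time $t_{n+1}$ when $u_n$ enters the supremum, and $u_{n+1}$ is already present then. Hence $u$ is continuous.

At any point with $t>0$, the function $u$ equals $0$ or some $u_n$ with $t_{n+1}<t$, and it lies above that function nearby. A test function touching $u$ from above at this point also touches that subsolution. Thus $u$ is a viscosity subsolution. Clearly $u(0,\cdot)=0$, while \eqref{wave} shows that $u(t,\cdot)$ is unbounded for $t>0$.
\end{proof}

\begin{rem}
In \cite{BKMZ}, polynomial growth is handled by dividing $u$ by $1+x^n$; see Remark 5.7 and the proof of Theorem 6.2 there. This replaces $g_0(y)$ by $g_0((1+x^n)y)/(1+x^n)$, whose second derivative in $y$ is in general unbounded. The assumptions on $g$ are therefore not preserved by that reduction. Proposition \ref{prop-bound} takes its place.
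\end{rem}

\section{Concluding remarks}\label{sec-conclusion}

For semilinear diffusion and a possibly degenerate Bellman-Isaacs drift, we have shown the following.

\medskip\noindent
{\bf A.} For every driving path and every bounded, uniformly continuous initial value, there is a unique bounded viscosity solution.

\medskip\noindent
{\bf B.} Comparison and uniqueness extend to growth of degree $m$ under \eqref{degree}. For Brownian paths this is the whole polynomial class.

\medskip\noindent
{\bf C.} For general $\alpha$-H\"older paths, comparison fails for every higher degree.

\medskip
The counterexample is a subsolution. We do not decide whether uniqueness among \emph{solutions} persists at those higher degrees, where it can no longer be deduced from comparison. Our method also leaves open the case in which $g$ is nonlinear in $\pa_xu$. There the characteristics involve the gradient, and a change of unknown alone does not remove the noise.

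\end{document}
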